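# Proper actions and the poset of finite subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kropholler and Mislin conjectured that a group which acts properly on a finite-dimensional contractible complex has a finite-dimensional classifying space for proper actions. We prove that the only possible obstruction is an invariant of the abstract poset $\mathcal P(G)$ of finite subgroups. For every group $G$,
$$\operatorname{cd}\mathcal P(G)\le \underline{\operatorname{cd}}\,G\le \mathfrak F\!\operatorname{cd}G+\operatorname{cd}\mathcal P(G).$$
We deduce the conjecture for two classes of groups with unbounded torsion, each containing the groups of bounded length treated by Lück. We also show that the conjecture for all groups is equivalent to the conjecture for 2-generator groups. The general conjecture is left open.

## 1. Introduction

### 1.1. Proper actions and the Kropholler–Mislin conjecture

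Let $G$ be a discrete group. A $G$-CW complex is *proper* if its stabilisers are finite. It is a *model for* $\underline EG$ if in addition every finite subgroup has contractible fixed set. We write $n_G$ for the least dimension of a contractible proper $G$-CW complex and $\underline{\operatorname{gd}}\,G$ for the least dimension of a model for $\underline EG$.

The corresponding algebraic invariants are the $\mathfrak F$-cohomological dimension $\mathfrak F\!\operatorname{cd}G$ and the Bredon cohomological dimension $\underline{\operatorname{cd}}\,G$, both taken over $\mathbb Z$. They satisfy
$$\mathfrak F\!\operatorname{cd}G\le n_G\le\underline{\operatorname{gd}}\,G,\qquad \mathfrak F\!\operatorname{cd}G\le\underline{\operatorname{cd}}\,G\le\underline{\operatorname{gd}}\,G\le\max\{3,\underline{\operatorname{cd}}\,G\}.$$
See St. John-Green's thesis [SJG, Chapter 1] for definitions and references. Much of that thesis is motivated by the following problem.

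**Conjecture** (Kropholler–Mislin [Gu, Conjecture 43.1]). *If $n_G<\infty$ then $\underline{\operatorname{gd}}\,G<\infty$.*

Kropholler and Mislin proved this for groups of type $\mathrm{FP}_\infty$ [KM]. Lück proved it whenever there is a bound $l(G)$ on the lengths of chains of finite subgroups [L], and Nucinkis showed that in this case $\mathfrak F\!\operatorname{cd}G<\infty$ is enough [N]. Sharper estimates are due to Martínez-Pérez [MP1, MP2] and Degrijse [D]. These arguments work downwards from the largest finite subgroups, which is why they need a bound on length. For unbounded torsion, Gandini and Nucinkis proved the conjecture for a class of groups assembled from extensions and graphs of groups [GN].

### 1.2. The poset of finite subgroups

Let $\mathcal P(G)$ be the set of finite subgroups of $G$ ordered by inclusion, and let $\operatorname{cd}\mathcal P(G)$ be its cohomological dimension as a small category. This number depends only on the order relation and ignores the action of $G$. Our main result holds with no hypothesis on torsion or cardinality.

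**Theorem 3.4.** *For every group $G$,*
$$\operatorname{cd}\mathcal P(G)\le \underline{\operatorname{cd}}\,G\le \mathfrak F\!\operatorname{cd}G+\operatorname{cd}\mathcal P(G).$$

Thus a group with $n_G<\infty$ satisfies the conjecture exactly when $\operatorname{cd}\mathcal P(G)$ is finite. Geometrically, it suffices to find a finite-dimensional space with contractible subspaces that intersect as the fixed sets of $\underline EG$ do. No group has to act on this space.

Posets of finite subgroups, together with the actions of the Weyl groups on them, have been used for groups of bounded length in [CK, KM, MP2]. To remove both the actions and the bound, we combine the product construction from Serre's theorem [Br, VIII.3.1] with the exact sequences of Smith theory [B, III.3].

### 1.3. Groups with unbounded torsion

For a finite group $K$, let $\lambda(K)$ be the largest number of terms in a chain of subgroups, each an intersection of one or more maximal subgroups of $K$. Let $\lambda(G)$ be the supremum of $\lambda(K)$ over the finite subgroups $K$ of $G$. Then $\lambda(G)\le l(G)$, and $\lambda$ does not see Frattini subgroups.

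**Theorem 4.2.** *For every group $G$, $\ \underline{\operatorname{cd}}\,G\le\mathfrak F\!\operatorname{cd}G+\lambda(G)$.*

In particular the conjecture holds if the finite subgroups have bounded rank and involve finitely many primes (Corollary 4.3).

One can instead restrict the way large finite subgroups meet. Let $\mu(G)$ be the supremum of the lengths of chains of intersections of maximal locally finite subgroups of $G$. Again $\mu(G)\le l(G)$.

**Theorem 5.2.** *For every group $G$, $\ \underline{\operatorname{cd}}\,G\le2\,\mathfrak F\!\operatorname{cd}G+\mu(G)$.*

### 1.4. Finitely generated subgroups

The usual passage from finitely generated subgroups to a group of cardinality $\aleph_n$ costs $n+1$ dimensions [DKLT], and gives nothing from $\aleph_\omega$ onwards. We obtain a bound that does not involve the cardinality.

**Theorem 6.3.** *For every group $G$,*
$$\underline{\operatorname{cd}}\,G\le2\,\mathfrak F\!\operatorname{cd}G+\sup\{\operatorname{cd}\mathcal P(H):H\le G\text{ finitely generated}\}.$$

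It follows that any counterexample to the conjecture contains a countable one, and that it is enough to consider 2-generator groups (Corollary 6.4). The conjecture is then equivalent to a positive answer to the following.

**Question 1.1.** For finitely generated groups $H$, is $\operatorname{cd}\mathcal P(H)$ bounded by a function of $n_H$?

We cannot answer this, even for extensions of torsion-free groups by finite cyclic groups.

## 2. Modules over the poset of finite subgroups

This section fixes notation and collects the background we need. Write $\mathcal P=\mathcal P(G)$. A *$\mathcal P$-module* is a contravariant functor $M$ from $\mathcal P$ to abelian groups, so there are maps $M(K)\to M(H)$ for $H\le K$.

For any subgroup $\Lambda$ of $G$, let $\mathbb Z_\Lambda$ be the module with value $\mathbb Z$ on the finite subgroups of $\Lambda$, value $0$ elsewhere, and identity maps wherever possible. If $K$ is finite then $\operatorname{Hom}_{\mathcal P}(\mathbb Z_K,M)=M(K)$, and direct sums of such modules $\mathbb Z_K$ are called *free*. By definition, $\operatorname{cd}\mathcal P$ is the projective dimension $\operatorname{pd}\mathbb Z_G$.

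We use three standard facts about modules over a small category.

* **(A)** If $M$ is the union of a continuous well-ordered chain of submodules, starting at $0$, whose factors have projective dimension at most $n$, then $\operatorname{pd}M\le n$ [A].
* **(B)** A direct limit of projective modules over a directed set of cardinality at most $\aleph_m$ has projective dimension at most $m+1$ [O].
* **(C)** A module is flat if and only if it is a direct limit of finitely generated free modules [OR].

A Bredon module is a contravariant functor on the category of orbits $G/H$ with $H$ finite. It restricts to a $\mathcal P$-module along $H\mapsto G/H$, and we write $M(H)$ for $M(G/H)$.

**Lemma 2.1.** $\operatorname{cd}\mathcal P\le\underline{\operatorname{cd}}\,G$.

*Proof.* Restriction is exact and takes the constant module to $\mathbb Z_G$. It takes the free Bredon module $H\mapsto\mathbb Z[(G/K)^H]$ to $\bigoplus_{gK\in G/K}\mathbb Z_{gKg^{-1}}$, so it preserves projectives. ∎

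**Definition 2.2.** A *$\mathcal P$-complex* is a CW complex $W$ with a *label* $K_e\in\mathcal P$ on each cell $e$, such that for each $H\in\mathcal P$ the cells with $H\le K_e$ form a subcomplex $W_H$. It is *universal* if every $W_H$ is contractible.

The cellular chains $H\mapsto C_*(W_H)$ form a complex $C_*(W)$ of free $\mathcal P$-modules, with one summand $\mathbb Z_{K_e}$ for each cell. If $W$ is universal, this is a resolution of $\mathbb Z_G$. A model for $\underline EG$, labelled by its stabilisers, is universal.

The next lemma is the argument of Eilenberg and Ganea in this setting.

**Lemma 2.3.** *If $\operatorname{cd}\mathcal P<\infty$ then there is a finite-dimensional universal $\mathcal P$-complex which is the realisation of a simplicial set.*

*Proof.* Let $r=\max\{3,\operatorname{cd}\mathcal P\}$. Label each simplex of the nerve of $\mathcal P$ by its least vertex. This gives a universal $\mathcal P$-complex; let $Z$ be its $(r-1)$-skeleton. Each $Z_H$ is $(r-2)$-connected. The module $B\colon H\mapsto H_{r-1}(Z_H)$ is an $r$-th syzygy of $\mathbb Z_G$, so it is projective.

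Attaching an $(r-1)$-sphere labelled $K$ at the vertex $K$ adds a summand $\mathbb Z_K$ to $B$. By the Eilenberg swindle we may therefore assume that $B$ is free.

Each basis element lies in some $H_{r-1}(Z_K)\cong\pi_{r-1}(Z_K)$, and is represented by a simplicial map from a triangulated sphere to $Z_K$. Attach a cone along this map and label its new simplices $K$. Once this is done for the whole basis, every $Z_H$ is simply connected and acyclic. ∎

Finally we quote the description of $\mathfrak F\!\operatorname{cd}$ that we use.

**Lemma 2.4** ([G, Lemma 3.4]; see also [SJG, §4.5]). *If $\mathfrak F\!\operatorname{cd}G=d<\infty$, then $\mathbb Z$ has a resolution of length $d$ by permutation $\mathbb ZG$-modules with finite stabilisers, which splits over every finite subgroup.*

Tensoring this resolution with $\mathbb Q$ shows that $\operatorname{cd}_{\mathbb Q}G\le\mathfrak F\!\operatorname{cd}G$.

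## 3. Bredon cohomological dimension

In this section we prove the main theorem. Until the theorem itself, we assume that $n=\operatorname{cd}\mathcal P$ is finite. Fix a model $X$ for $\underline EG$, of any dimension, and let $M$ be a Bredon module.

For $g\in G$, the $G$-map $G/gHg^{-1}\to G/H$ sending the trivial coset to $gH$ induces an isomorphism $g_*\colon M(H)\to M(gHg^{-1})$. It is the identity when $g\in H$.

Call an action of a subgroup $F\le G$ on a $\mathcal P$-complex $W$ *compatible* if it makes $W$ an $F$-CW complex and $fW_H=W_{fHf^{-1}}$ for all $f$ and $H$. In that case $F$ acts on the cochain complex
$$D(W)=\operatorname{Hom}_{\mathcal P}(C_*(W),M)$$
by $(f\varphi)(c)=f_*\varphi(f^{-1}c)$.

The action of $G$ on $X$ is compatible, and we put $D=D(X)$. In each degree $D$ is the product of the groups $M(K_e)$ over the cells $e$. The stabiliser $K_e$ of $e$ acts trivially on $M(K_e)$, so
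$$D^q\cong\prod_{e}\operatorname{Coind}_{K_e}^G M(K_e),\tag{3.1}$$
where $e$ runs over representatives of the $G$-orbits of $q$-cells and each $M(K_e)$ is a trivial $K_e$-module.

Every map between orbits is a projection followed by a conjugation. Hence $D^G$ is the Bredon cochain complex of $X$ with coefficients in $M$. Forgetting the action, we have
$$H^j(D)=\operatorname{Ext}^j_{\mathcal P}(\mathbb Z_G,M)=0\qquad\text{for }j>n.\tag{3.2}$$

Our aim is to extend (3.2) to $D^F$ for every finite subgroup $F$. We first obtain a bound that depends on $F$.

**Lemma 3.1.** *For each finite $F\le G$, the complex $D$ is chain homotopy equivalent over $\mathbb ZF$ to a bounded complex.*

*Proof.* Let $Z$ be the simplicial set given by Lemma 2.3. Let $W$ be the product of copies of $Z$ indexed by $F$, with the action $(f_0w)(f)=w(f_0^{-1}f)$. This is a finite-dimensional simplicial set, and its realisation is an $F$-CW complex. Label a simplex $w$ by $\bigcap_{f\in F}fK_{w(f)}f^{-1}$. Then
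$$W_H=\prod_{f\in F}Z_{f^{-1}Hf},$$
and the action is compatible.

Suppose that $E\le F$ normalises $K\in\mathcal P$. The subgroup $f^{-1}Kf$ then depends only on the coset $Ef$, so
$$W_K\cap W^E\cong\prod_{Ef\in E\backslash F}Z_{f^{-1}Kf}$$
is contractible. Also $KE$ is finite, so $X_K\cap X^E=X^{KE}$ is contractible.

In any compatible action, the stabiliser $E$ of a cell normalises its label $K$, and the closed cell lies in the intersection of the subcomplex for $K$ with the fixed set of $E$. We can therefore construct, one orbit of cells at a time, cellular $F$-maps $X\to W$ and $W\to X$ which respect the subcomplexes indexed by $\mathcal P$. In the same way we construct $F$-homotopies, respecting these subcomplexes, from the two composites to the identity maps.

It follows that $D(X)$ and $D(W)$ are chain homotopy equivalent over $\mathbb ZF$, and $D(W)$ is bounded. ∎

Smith theory now removes the dependence on the subgroup.

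**Lemma 3.2.** *Let $p$ be a prime, suppose that $pM=0$, and let $P\le G$ be a finite $p$-subgroup. Then $H^j(D^P)=0$ for $j>n$.*

*Proof.* We use induction on $|P|$, starting from (3.2). Let $N$ be a normal subgroup of index $p$ in $P$, let $t$ generate $C=P/N$, and put $A=D^N$. By induction $H^j(A)=0$ for $j>n$. We must prove the same for $A^C$.

Consider the $P$-orbit of a cell $e$, with stabiliser $P_e=P\cap K_e$. Its contribution to $A$ is the module of functions $P/NP_e\to M(K_e)$. This is a free $\mathbb F_pC$-module if $P_e\le N$, and a trivial module otherwise.

The cells with $P_e\not\le N$ form a subcomplex of $X$. Let $A'\le A$ consist of the cochains vanishing on it, and let $A''=A/A'$. In each degree $A\cong A'\oplus A''$ as $C$-modules, where $A'$ is a product of free $\mathbb F_pC$-modules and $A''$ is trivial.

Let $\rho$ and $\bar\rho$ be the elements $1-t$ and $\sigma=1+t+\dots+t^{p-1}$, in either order. Both annihilate $A''$, and the kernel of $\rho$ on $A'$ is $\bar\rho A'$. So there is a short exact sequence of complexes
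$$0\longrightarrow\bar\rho A\longrightarrow A\longrightarrow\rho A\oplus A''\longrightarrow0,$$
in which the surjection is $a\mapsto(\rho a,\,a+A')$. For $j>n$ it gives an injection
$$H^j(\rho A)\oplus H^j(A'')\hookrightarrow H^{j+1}(\bar\rho A).\tag{3.3}$$

The complex $\rho A=\rho(D^N)$ is obtained from $D$ by applying an additive functor on $\mathbb ZP$-modules. By Lemma 3.1, therefore, $H^j(\rho A)=0$ for all large $j$, for both choices of $\rho$. Descending induction using (3.3) shows that $H^j(\rho A)$ and $H^j(A'')$ vanish for all $j>n$. The exact sequence
$$0\longrightarrow\sigma A\longrightarrow A^C\longrightarrow A''\longrightarrow0$$
completes the proof. ∎

**Proposition 3.3.** *For every Bredon module $M$ and every finite $F\le G$, we have $H^j(D^F)=0$ for $j>n$.*

*Proof.* Write $T^j(M)=H^j(D^F)$. In each degree $D^F$ is a product of values of $M$, so short exact sequences of Bredon modules give long exact sequences in $T^*$. Fix $j>n$.

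Suppose first that $pM=0$, and let $P$ be a Sylow $p$-subgroup of $F$. The inclusion $D^F\to D^P$ followed by the transfer is multiplication by $|F:P|$, which is invertible. By Lemma 3.2, $T^j(M)=0$. The same holds in degree $j+1$.

Now let $M$ be arbitrary, and let $M[p]$ be the kernel of multiplication by $p$. Since $T^{j+1}(M[p])=0$ and $T^j(M/pM)=0$, both of the maps
$$T^j(M)\longrightarrow T^j(pM)\longrightarrow T^j(M)$$
are surjective. Their composite is multiplication by $p$. As $p$ was arbitrary, $T^j(M)$ is divisible. The transfer from the trivial subgroup, together with (3.2), shows that $|F|$ annihilates $T^j(M)$. Hence $T^j(M)=0$. ∎

**Theorem 3.4.** *For every group $G$,*
$$\operatorname{cd}\mathcal P(G)\le \underline{\operatorname{cd}}\,G\le \mathfrak F\!\operatorname{cd}G+\operatorname{cd}\mathcal P(G).$$

*Proof.* The first inequality is Lemma 2.1. For the second we may assume that $d=\mathfrak F\!\operatorname{cd}G$ and $n=\operatorname{cd}\mathcal P$ are finite. Let $R_*\to\mathbb Z$ be the resolution of Lemma 2.4, and consider the first quadrant double complex $\operatorname{Hom}_{\mathbb ZG}(R_i,D^q)$.

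First fix $q$. By (3.1),
$$\operatorname{Hom}_{\mathbb ZG}(R_*,D^q)\cong\prod_e\operatorname{Hom}_{\mathbb ZK_e}(R_*,M(K_e)).$$
The resolution splits over each $K_e$, so this complex has cohomology $(D^q)^G$ in degree $0$ and none elsewhere. The total complex therefore computes $H^*(D^G)$, which is the Bredon cohomology of $G$ with coefficients in $M$.

Now fix $i$. The complex $\operatorname{Hom}_{\mathbb ZG}(R_i,D)$ is a product of complexes $D^F$ with $F$ finite. By Proposition 3.3 it has no cohomology above degree $n$, and it is zero if $i>d$. So the total complex has no cohomology above degree $d+n$. This holds for every $M$, which proves the theorem. ∎

**Corollary 3.5.** *A group has a finite-dimensional model for $\underline EG$ if and only if both $\mathfrak F\!\operatorname{cd}G$ and $\operatorname{cd}\mathcal P(G)$ are finite. In particular, among groups of finite $\mathfrak F$-cohomological dimension, this property depends only on the isomorphism type of the poset $\mathcal P(G)$.*

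## 4. Frattini quotients

Since Theorem 3.4 involves no group action on $\mathcal P$, we can estimate $\operatorname{cd}\mathcal P$ by working upwards from the trivial subgroup. No largest finite subgroups are needed.

**Proposition 4.1.** $\operatorname{cd}\mathcal P(G)\le\lambda(G)$.

*Proof.* For $K\in\mathcal P$, let $S_K$ be the module with value $\mathbb Z$ at $K$ and $0$ elsewhere. Let $\mathcal I$ be the poset of intersections of one or more maximal subgroups of $K$. Put
$$Q_j=\bigoplus_{K=I_0>I_1>\dots>I_j}\mathbb Z_{I_j}\qquad(I_1,\dots,I_j\in\mathcal I).$$
The differential is the alternating sum of the maps that omit one of $I_1,\dots,I_j$.

Evaluated at $K$, this complex is $\mathbb Z$ in degree $0$. Evaluated at $H<K$, it is the augmented chain complex of $\{I\in\mathcal I:H\le I\}$, shifted by one. That poset has a least element, so the complex is exact. At every other subgroup the complex is zero. Thus $Q_*$ is a free resolution of $S_K$, and $\operatorname{pd}S_K\le\lambda(K)$.

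Filter $\mathbb Z_G$ by the submodules supported on the subgroups of order at most $j$, for $j=0,1,2,\dots$. Each factor is a direct sum of modules $S_K$, so (A) applies. ∎

Combining this with Theorem 3.4 gives the following.

**Theorem 4.2.** *For every group $G$, $\ \underline{\operatorname{cd}}\,G\le\mathfrak F\!\operatorname{cd}G+\lambda(G)$.*

**Corollary 4.3.** *Suppose that $\mathfrak F\!\operatorname{cd}G<\infty$, and that every finite subgroup of $G$ can be generated by $r$ elements. Suppose also that one of the following holds.*

1. *The orders of the finite subgroups involve only finitely many primes.*
2. *Every finite subgroup is nilpotent, and its order has at most $s$ prime divisors.*

*Then $G$ has a finite-dimensional model for $\underline EG$.*

*Proof.* Let $K$ be a finite subgroup and $\bar K=K/\Phi(K)$ its Frattini quotient. Every maximal subgroup of $K$ contains $\Phi(K)$, so $\lambda(K)\le l(\bar K)$. In case (2), $\bar K$ is abelian of squarefree exponent and $l(\bar K)\le rs$.

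In case (1), let $\pi$ be the finite set of primes involved. Since $\bar K$ has trivial Frattini subgroup, its generalised Fitting subgroup is its socle $S$. Hence $S$ contains its centraliser in $\bar K$.

The abelian part of $S$ has order at most $\prod_{p\in\pi}p^r$. There are at most $r$ non-abelian simple factors, because each has even order and all sections of $K$ are $r$-generated. By the classification of finite simple groups there are only finitely many simple $\pi$-groups. So $|S|$, and with it $|\bar K|$, is bounded independently of $K$. ∎

**Example 4.4.** Suppose that every finite subgroup of $G$ is cyclic of prime power order. Then $\underline{\operatorname{cd}}\,G\le\mathfrak F\!\operatorname{cd}G+1$, although $l(G)$ may be infinite.

**Remark 4.5.** The upper bounds in Theorems 3.4 and 4.2 are attained. For each $m\ge1$, Leary and Petrosyan construct virtually torsion-free groups $G$ with $\operatorname{vcd}G=3m$, $l(G)=m$ and $\underline{\operatorname{cd}}\,G=4m$ [LP]. For such groups $\mathfrak F\!\operatorname{cd}G=\operatorname{vcd}G$ [MPN], so $\operatorname{cd}\mathcal P(G)=\lambda(G)=m$.

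## 5. Locally finite subgroups

For the remaining applications we need to know that a group of finite dimension has no very large locally finite subgroups. The bound below was conjectured by Holt [Ho], and Kropholler and Thomas showed that it is consistent with ZFC [KT]. We need it without extra axioms, so we give a proof. The choice of the sets $X_i$ follows the proof of Kuratowski's free set theorem.

**Proposition 5.1.** *If $L$ is locally finite and $|L|\ge\aleph_d$, then $\operatorname{cd}_{\mathbb Q}L>d$.*

*Proof.* The case $d=0$ is standard. Suppose that $d\ge1$ and that $\mathbb Q$ has a free $\mathbb QL$-resolution $Q_*$ of length $d$. Fix a graded basis $B$ of $Q_*$, and a $\mathbb Q$-linear contraction $s$ of the augmented complex.

Call a subset $X\subseteq L\sqcup B$ *closed* if it has the following two properties.

* $L_X=X\cap L$ is a subgroup.
* The $\mathbb QL_X$-span of $X\cap B$ contains $s(1)$ and is preserved by $s$ and by the differential.

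Intersections of closed sets are closed, and every infinite set lies in a closed set of the same cardinality. If $X$ is closed, the span above is a free $\mathbb QL_X$-resolution of $\mathbb Q$. So the $\mathbb QL$-span $Q(X)$ of $X\cap B$ is a resolution of $\mathbb Q[L/L_X]$. Inclusions of closed sets induce the natural projections on $H_0$.

Choose subgroups $L_0\le\dots\le L_d\le L$ with $|L_i|=\aleph_i$. For $i=d,d-1,\dots,1$ in turn, choose

* a closed set $X_i$ of cardinality $\aleph_{i-1}$ containing $L_{i-1}\cup S_{i+1}\cup\dots\cup S_d$;
* a set $S_i\subseteq L_i$ of $d+1$ elements lying in distinct left cosets of $L_{X_i}$.

Put $H=L\cap\bigcap_jX_j$ and $H_i=L\cap\bigcap_{j\ne i}X_j$. Then $H$ contains $L_0$, so it is infinite. Also $S_i\subseteq H_i$, and the elements of $S_i$ lie in distinct cosets of $H$.

Let $\bar Q=Q_*/\sum_iQ(X_i)$, a free complex of length at most $d$. Write $X_T=\bigcap_{i\in T}X_i$. The Mayer–Vietoris sequence
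$$0\to Q(X_{\{1,\dots,d\}})\to\bigoplus_{|T|=d-1}Q(X_T)\to\dots\to\bigoplus_iQ(X_i)\to Q_*\to\bar Q\to0$$
is exact, as one checks on each element of $B$. All the terms before $\bar Q$ have homology only in degree $0$. Hence
$$U=\ker\Big(\mathbb Q[L/H]\to\bigoplus_{i=1}^d\mathbb Q[L/H_i]\Big)\cong H_d(\bar Q),$$
and so $U$ embeds in the free module $\bar Q_d$.

The module $U$ is non-zero. Indeed, if $E$ is a finite subgroup containing every $S_i$, then
$$\sum_i|E:E\cap H_i|\le\frac d{d+1}\,|E:E\cap H|,$$
so $U$ meets the subspace $\mathbb Q[EH/H]$ non-trivially.

There is therefore an element $x\in U$ and a homomorphism $U\to\mathbb QL$ taking $x$ to some $y\ne0$. Choose a finite subgroup $E_0$ with $x\in\mathbb Q[E_0H/H]$ and $y\in\mathbb QE_0$. Choose a finite subgroup $E\ge E_0$ with $|E\cap H|>|E_0|$. Then
$$|E:E_0|\le\dim\mathbb QEy\le\dim\mathbb QEx\le|E:E\cap H|,$$
which is a contradiction. ∎

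**Theorem 5.2.** *For every group $G$, $\ \underline{\operatorname{cd}}\,G\le2\,\mathfrak F\!\operatorname{cd}G+\mu(G)$.*

*Proof.* We may assume that $G$ is infinite and that $d=\mathfrak F\!\operatorname{cd}G$ is finite, so $d\ge1$. By Proposition 5.1, every locally finite subgroup $\Lambda$ has cardinality at most $\aleph_{d-1}$. The module $\mathbb Z_\Lambda$ is the direct limit of the $\mathbb Z_K$ over the finite subgroups $K$ of $\Lambda$. So $\operatorname{pd}\mathbb Z_\Lambda\le d$ by (B).

Let $\mathcal L$ be the poset of intersections of one or more maximal locally finite subgroups. Form the complex whose term in degree $j$ is
$$\bigoplus_{\Lambda_0<\dots<\Lambda_j}\mathbb Z_{\Lambda_0},$$
the sum being over chains in $\mathcal L$, with the simplicial differential. Its value at $H$ is the chain complex of $\{\Lambda\in\mathcal L:H\le\Lambda\}$, a poset with a least element. So the complex is a resolution of $\mathbb Z_G$ of length $\mu(G)$. Hence $\operatorname{cd}\mathcal P\le\mu(G)+d$, and Theorem 3.4 applies. ∎

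**Example 5.3.** The Kropholler–Mislin conjecture holds for every group in which the intersections of distinct maximal locally finite subgroups have bounded finite order. There is no restriction on the isomorphism types of the finite subgroups.

## 6. Flat modules and finitely generated subgroups

We show that the projective dimension of a flat $\mathcal P$-module is controlled by the size of the locally finite subgroups, rather than by the size of $G$. The method is a version for larger cardinals of the Mittag-Leffler criterion of Raynaud and Gruson [RG]. In Lemma 6.1 and Proposition 6.2 we assume that every locally finite subgroup of $G$ has cardinality at most $\aleph_m$.

For a finitely generated free module $Q=\bigoplus_{i=1}^r\mathbb Z_{K_i}$, let $Q^*$ be the covariant module $H\mapsto\operatorname{Hom}_{\mathcal P}(Q,\mathbb Z_H)$. It is finitely generated and free, and its values are subgroups of $\mathbb Z^r$, with inclusions as structure maps. By the Yoneda lemma,
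$$Q\otimes_{\mathcal P}V\cong\operatorname{Hom}(Q^*,V),$$
naturally in $Q$ and in the covariant module $V$.

**Lemma 6.1.** *Let $\mathcal N$ be a downward directed family of finitely generated submodules of $Q^*$. Then there is a subfamily $\mathcal N'$ of cardinality at most $\aleph_m$ such that every member of $\mathcal N$ contains a member of $\mathcal N'$.*

*Proof.* Suppose not. We choose $N_\beta\in\mathcal N$ for $\beta<\omega_{m+1}$ so that $N_\beta$ contains no finite intersection of earlier terms. This is possible because at stage $\beta$ there are at most $\aleph_m$ such intersections, and each contains a member of $\mathcal N$.

Each $N_\beta$ is generated by a finite set of pairs $(K,v)\in\mathcal P\times\mathbb Z^r$. This means that $N_\beta(H)$ is spanned by those $v$ for which $K\le H$. By the $\Delta$-system lemma we may pass to a subsequence of the same length for which these generating sets have the form $Y\sqcup Y_\beta$, with the $Y_\beta$ pairwise disjoint. Let $N$ be the submodule generated by $Y$. Then $N\le N_\beta$ for all $\beta$.

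Say that $H\in\mathcal P$ *meets* $Y_\beta$ if $K\le H$ for some $(K,v)\in Y_\beta$. If $H$ does not meet $Y_\beta$ then $N_\beta(H)=N(H)$.

Suppose there is a finite set $u$ of indices such that no $H$ meets $Y_\beta$ for every $\beta\in u$. Then $\bigcap_{\beta\in u}N_\beta=N$. This is contained in every later term of the sequence, contrary to our choice.

So each finite collection of the sets $Y_\beta$ is met by a single finite subgroup. By compactness of $\prod_\beta Y_\beta$, we can choose $(K_\beta,v_\beta)\in Y_\beta$ so that any finitely many of the $K_\beta$ generate a finite group. The pairs are distinct and $\mathbb Z^r$ is countable, so there are $\aleph_{m+1}$ distinct subgroups $K_\beta$. They generate a locally finite subgroup of cardinality $\aleph_{m+1}$, a contradiction. ∎

**Proposition 6.2.** *Every flat $\mathcal P$-module has projective dimension at most $m+1$.*

*Proof.* Let $B$ be a non-zero flat module. Using (C), write $B=\varinjlim_{i\in I}Q_i$ with each $Q_i$ finitely generated and free. For $i\le j$, let $N_{ij}$ be the image of $Q_j^*\to Q_i^*$.

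By Lemma 6.1, for each $i$ there is a set $J_i$ of at most $\aleph_m$ indices above $i$ such that every $N_{ij}$ contains some $N_{ij'}$ with $j'\in J_i$. Choose a directed subset $J\subseteq I$ of cardinality at most $\aleph_m$ which contains $J_i$ whenever it contains $i$, and which contains an index $i$ with $Q_i\to B$ non-zero. Let $B'=\varinjlim_{j\in J}Q_j$. By (B), $\operatorname{pd}B'\le m+1$.

Let $V$ be a covariant module and $i\in J$. An element of $Q_i\otimes_{\mathcal P}V=\operatorname{Hom}(Q_i^*,V)$ maps to zero in $Q_j\otimes_{\mathcal P}V$ exactly when it vanishes on $N_{ij}$. If this happens for some $j\in I$, then it happens for some $j\in J_i\subseteq J$. So $B'\otimes_{\mathcal P}V\to B\otimes_{\mathcal P}V$ is injective for every $V$. Thus $B'$ is a non-zero pure submodule of $B$, and $B/B'$ is flat.

Repeat the construction in $B/B'$ and continue transfinitely, taking unions at limit stages. The quotients stay flat, because direct limits of flat modules are flat. This exhibits $B$ as the union of a continuous chain whose factors have projective dimension at most $m+1$. Now apply (A). ∎

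**Theorem 6.3.** *For every group $G$,*
$$\underline{\operatorname{cd}}\,G\le2\,\mathfrak F\!\operatorname{cd}G+\sup\{\operatorname{cd}\mathcal P(H):H\le G\text{ finitely generated}\}.$$

*Proof.* We may assume that $G$ is infinite, and that both $d=\mathfrak F\!\operatorname{cd}G$ and the supremum $h$ are finite. For $H\le G$, extension by zero from $\mathcal P(H)$ to $\mathcal P(G)$ is exact and preserves free modules. So $\operatorname{pd}\mathbb Z_H\le h$ when $H$ is finitely generated.

The module $\mathbb Z_G$ is the direct limit of these modules $\mathbb Z_H$. Since Tor commutes with direct limits, the $h$-th syzygy of $\mathbb Z_G$ is flat. By Proposition 5.1 we may take $m=d-1$ in Proposition 6.2. This gives $\operatorname{cd}\mathcal P\le h+d$, and Theorem 3.4 finishes the proof. ∎

**Corollary 6.4.** *Every counterexample to the Kropholler–Mislin conjecture has a countable subgroup which is a counterexample. Moreover the following are equivalent.*

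1. *The conjecture holds for all groups.*
2. *The conjecture holds for all 2-generator groups.*
3. *There is a function $f\colon\mathbb N\to\mathbb N$ such that $\operatorname{cd}\mathcal P(H)\le f(d)$ for every finitely generated group $H$ with $n_H\le d$.*

*Proof.* If $G$ is a counterexample, Theorem 6.3 gives finitely generated subgroups $H_j$ with $\operatorname{cd}\mathcal P(H_j)\ge j$. By Lemma 2.1, the subgroup they generate is a countable counterexample. The same theorem shows that (3) implies (1), and clearly (1) implies (2).

Suppose that (3) fails. Then for some $d$ there are finitely generated groups $H_j$ with $n_{H_j}\le d$ and $\operatorname{cd}\mathcal P(H_j)\ge j$. Let $H$ be their free product. By [HNN], $H$ embeds in a 2-generator group $\Gamma$ which is an HNN extension, along a free subgroup, of the free product of $H$ with a free group.

Consider any graph of groups with free edge groups, whose vertex groups act properly on contractible complexes. Each edge group acts freely on a tree, and this tree maps equivariantly to the adjacent vertex complexes. Gluing in mapping cylinders along the Bass–Serre tree gives a contractible proper complex for the fundamental group, and the new cells have dimension at most $2$.

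Applying this to each step in the construction of $\Gamma$ gives $n_\Gamma\le\max\{d,2\}$. On the other hand $\underline{\operatorname{cd}}\,\Gamma\ge\underline{\operatorname{cd}}\,H_j\ge j$ for all $j$. So (2) fails. ∎
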